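\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Decorrelation of diluted quantum spin systems\\
and asymptotics of the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
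\maketitle

\begin{abstract}
\noindent
We consider quantum spin systems on $\Z^d$, $d\ge2$, whose nearest-neighbour bonds
are retained independently with probability $p$. The interactions have norm at most
$J$ and need not commute, have a symmetry or admit a positive path integral. We prove
uniqueness of the KMS state and stretched exponential decay of correlations when
$\beta J$ is large and $p\le p_c+c(\beta J)^{-75d}e^{-2\beta J}$, where $p_c$ is the
percolation threshold. Hence the critical temperature of every such system is at most
$(2J+o(1))/\log(1/(p-p_c))$ as $p\downarrow p_c$. The classical Ising model shows
that the constant $2$ is optimal. The proof combines a disagreement coupling of
Hamiltonians with a multiscale construction of reversible quantum channels.
\end{abstract}

\section{Introduction}

The phase boundary of a randomly diluted magnet near the percolation threshold is a
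classical subject of statistical mechanics \cite{Berg,Geo,ACCN}. Slightly above $p_c$
the infinite cluster falls apart when a small fraction of its bonds is removed.
Thermal fluctuations are expected to have the same effect as such a removal, so that
the critical temperature should vanish as $p\downarrow p_c$. This picture is also used
for quantum magnets; see the survey \cite{VH}. For the Ising model with coupling $J$
it is a theorem, and $e^{-2J/T_c}$ is of the order $p-p_c$ \cite{ACCN}.

There are several ways to prove the absence of order in a quantum system. Cluster
expansions and related methods apply to all interactions \cite{BR,FU,KGKRE}, but they
require $\beta J$ to be small. Random-cluster and loop representations allow a
comparison with percolation at any temperature \cite{AKN,AN}, but only for models
without a sign problem. A third approach uses quantum belief propagation \cite{Has}
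to cut bonds. It works at all temperatures for chains \cite{KK,RSF}; see also the
decomposition of one-dimensional Gibbs states in \cite{PSBM}. To our knowledge, the
behaviour of the critical temperature near $p_c$ has not been determined for general
non-commuting interactions in any dimension $d\ge2$. This includes frustrated
Heisenberg models with couplings of both signs.

In this paper we determine the optimal bound. Let $\beta_*(p)$ be the inverse
temperature up to which \emph{every} quantum spin system on the diluted lattice, with
bonds of norm at most $J$ and fields of a given maximal strength, has a unique KMS
state. We show that
\begin{equation*}
 2J\beta_*(p)=\log\frac1{p-p_c}+O\Big(\log\log\frac1{p-p_c}\Big),
 \qquad p\downarrow p_c .
\end{equation*}
To leading order, therefore, no quantum system orders at a higher temperature than
the Ising ferromagnet. The estimates do not depend on the dimensions of the spins,
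and the interaction may be chosen after the dilution has been sampled.

For classical spins one writes the Boltzmann weight of a bond as a constant plus a
positive remainder \cite{ES} and couples two boundary conditions by disagreement
percolation \cite{BM}. The first step has no exact counterpart for non-commuting
terms. We show that, for a sparse set of bonds, it holds up to a small error, with
the remainder realised by a local change of the Hamiltonian. This yields a
disagreement coupling on one large scale. To reach all scales we encode the result in
a channel which preserves every KMS state exactly, and iterate. Our channels are
related to the block dynamics of Rouz\'e and Stilck Fran\c ca \cite{RSF}, who dress a
Gibbs replacement map by belief propagation and treat chains and small perturbations
of mixing systems. From percolation theory we need a polynomial bound on the
subcritical correlation length. It follows from \cite{Hut} and, for $3\le d\le10$,
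from the recent preprint \cite{Feng}.

Section~\ref{sec_prelim} collects facts on locality and on perturbations of KMS
states. In Section~\ref{sec_dap}, Lemma~\ref{lem_cut} provides the approximate
decomposition and Lemma~\ref{lem_coupling} the coupling. Section~\ref{sec_main}
contains the multiscale argument and the main results. Theorem~\ref{thm_main} gives
uniqueness and decay of correlations, also when the vacant bonds carry weak
interactions, and Theorem~\ref{thm_tc} gives the asymptotics of $\beta_*(p)$.

\section{Preliminaries}\label{sec_prelim}

Throughout, $d\ge2$ is fixed and $b$ is an integer which is sufficiently large
depending only on $d$. It plays the role of $\beta J$. The constants $c,C>0$, and
those implied by $O(\cdot)$, depend only on $d$.

\subsection{Quantum spin systems}

Let $|\cdot|$ be the maximum norm on $\Z^d$, let $\Lambda_s(x):=\{y:|y-x|\le s\}$ and
$\Lambda_s:=\Lambda_s(0)$. Each site carries a full matrix algebra of arbitrary finite
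dimension. We write $\A$ for the quasi-local algebra and $\A(X)$ for the subalgebra of
$X\subset\Z^d$. Put $\osc(A):=\min_{z\in\C}\|A-z\|$.

A \emph{basic Hamiltonian} is a formal sum $H=\sum_xh_x+\sum_eh_e$ over sites and
nearest-neighbour edges of self-adjoint terms with
\begin{equation*}
 \|h_x\|\le b^2,\qquad \|h_e\|\le b .
\end{equation*}
A \emph{Hamiltonian} $K$ is a basic Hamiltonian plus finitely many self-adjoint
\emph{extra terms} of finite support. It generates a dynamics $\tau^K_t$, formally
$\tau_t^K(A)=e^{itK}Ae^{-itK}$. The inverse temperature is absorbed into $K$, so KMS
states are taken at $\beta=1$. They always exist \cite[Section 6.2]{BR}. If $K$ has
finitely many non-zero terms, its only KMS state is the Gibbs state $\rho_K$, extended
by the trace on the remaining sites.

For finite $X$ let $A_X\in\A(X)$ be the normalised partial trace of $A$ over $X^c$.
For a completely bounded map $T$ on $\A$, let $T_X$ be the map with
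$T_X(AB)=T(A)_XB$ for $A\in\A(X)$ and $B\in\A(X^c)$. We measure locality by
\begin{equation*}
 \delta_X(A):=\|A-A_X\|,\qquad \delta_X(T):=\|T-T_X\|_{\cb}.
\end{equation*}
Both truncations are contractive projections. So $\delta_X$ is at most twice the
distance to any operator, or map, acting only on $X$. By telescoping,
\begin{equation}\label{eq_product}
 \delta_X(T_1\cdots T_n)\le2\sum_i\delta_X(T_i)\prod_{j\ne i}\|T_j\|_{\cb},
\end{equation}
and likewise for operators. A completely positive (CP) map satisfies
$\|T\|_{\cb}=\|T(1)\|$. A \emph{channel} is a unital CP map.

\subsection{Locality}

Given a set $G$ of edges, let $N_s(X)$ be the set of sites within distance $s$ of $X$
in the graph $(\Z^d,G)$. We say that $K$ is \emph{$(G,X,s)$-local} if every non-zero
term of $K$ meeting $N_s(X)$ is supported in $X$, or is a basic one-site term, or is a
basic term $h_e$ with $e\in G$. The following is a form of the Lieb--Robinson bound.

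\begin{lemma}\label{lem_LR}
There is $v=v(d)\ge1$ such that, if $X$ is finite and $K$ is $(G,X,s)$-local, then
\begin{equation*}
 \delta_{N_s(X)}(\tau^K_t(A))\le C|X|\,\|A\|\,e^{vb|t|-s},\qquad A\in\A(X).
\end{equation*}
\end{lemma}

\begin{proof}
We may take $s\in\mathbb N$ and $t\ge0$. Let $\tau'$ be generated by the terms inside
$Y:=N_s(X)$. For an edge $e$ let $c_e(t)$ be the supremum of $\|[\tau'_t(A),B]\|$ over
$B\in\A(e)$ with $\|B\|\le1$. If $e$ is disjoint from $X$, the usual recursion
\cite{NS} gives $c_e(t)\le2b\sum_{e'}\int_0^tc_{e'}$, where $e'$ runs over the edges
of $G$ in $Y$ that meet $e$. One-site terms only rotate $B$ and do not contribute.
Starting from an edge of $G$ that leaves $Y$, we can iterate $s$ times and get
$c_e(t)\le2\|A\|(8dbt)^s/s!$. There are at most $2d|X|(2s+1)^d$ such edges. Duhamel's
formula for $\tau^K_t(A)-\tau'_t(A)$ and the bound $y^s/s!\le e^{e^2y-2s}$ finish the
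proof.
\end{proof}

If $\varphi(\lambda)=\int k(t)e^{i\lambda t}\,\dd t$, we put
$\varphi_K(A):=\int k(t)\tau^K_t(A)\,\dd t$. We use the four functions
\begin{equation*}
 f(\lambda):=\frac{\tanh(\lambda/2)}{\lambda/2},\quad
 \tilde f(\lambda):=f(\lambda/2),\quad
 g(\lambda):=\frac{1-\sech(\lambda/2)}{\lambda},\quad
 u(\lambda):=\sum_{n\ge1}\frac{2}{\lambda^2+4\pi^2n^2}.
\end{equation*}
The partial fraction expansion of $\coth$ says that
\begin{equation}\label{eq_inverse}
 f(\lambda)\,(1+\lambda^2u(\lambda))=1 .
\end{equation}
The kernel $k$ of $f$ is the probability density $\frac2\pi\log\coth(\pi|t|/2)$. The
kernels of $g$ and $u$ are $-i\sgn(t)\int_{|t|}^\infty\sech(\pi y)\,\dd y$ and
$\sum_{n\ge1}e^{-2\pi n|t|}/(2\pi n)$. In all four cases
$\int|k(t)|e^{|t|}\,\dd t<\infty$. Since
$\min(1,e^{vb|t|-s})\le e^{|t|-s/(vb)}$, under the assumptions of Lemma~\ref{lem_LR}
we have
\begin{equation}\label{eq_filter}
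 \|\varphi_K(A)\|\le C\|A\|,\qquad
 \delta_{N_s(X)}(\varphi_K(A))\le C|X|\,\|A\|\,e^{-s/(vb)} .
\end{equation}

\subsection{Perturbations of KMS states}

We recall the perturbation theory of \cite{Araki}; see also \cite[Section 5.4]{BR}
and \cite{DJP}. Take any KMS state of $K$. Its GNS vector $\Omega_K$ is cyclic and
separating, and the representation is faithful. Let $\mathcal J$ be the modular
conjugation, and define a right action of $\A$ by
$\psi B:=\mathcal JB^*\mathcal J\psi$. The Liouvillean $L_K$ satisfies
\begin{equation*}
 \tau^K_t(A)\Omega_K=e^{itL_K}A\Omega_K,\qquad \Omega_KA=e^{-L_K/2}A\Omega_K .
\end{equation*}
For local self-adjoint $V$, the vector $\Omega_{K+V}:=e^{-(L_K+V)/2}\Omega_K$ is
cyclic and separating, has the same modular conjugation, and represents a multiple of
a KMS state of $K+V$. Perturbing by $V$ and then by $V'$ gives $\Omega_{K+V+V'}$. The
bilinear form
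\begin{equation*}
 (A,B)_K:=\langle\Omega_K,A\,\Omega_KB\rangle
\end{equation*}
is symmetric. In finite volume, up to normalisation, $\Omega_K=e^{-K/2}$ and
$(A,B)_K=\Tr(Ae^{-K/2}Be^{-K/2})$.

A \emph{transfer} from $K$ to $K+V$ is a pair $(\Phi,U)$ in $\A$, with $\Phi$
invertible and $U$ unitary, such that $\Omega_{K+V}=\Phi\,\Omega_KU$ for every KMS
state of $K$. Applying $(\Phi,U)$ and then $(\Phi',U')$ gives the transfer
$(\Phi'\Phi,UU')$. The operator $\Phi$ in the next lemma is that of quantum belief
propagation \cite{Has,EO,Becker}. We also need the factor $U$.

\begin{lemma}\label{lem_transfer}
Let $V\in\A(X)$ be self-adjoint, with $X$ finite. There is a transfer $(\Phi,U)$ from
$K$ to $K+V$, called \emph{elementary}, with $\|\Phi^{\pm1}\|\le e^{\|V\|/2}$ and
\begin{equation}\label{eq_first}
 \Phi^*\Phi=1-f_K(V)+O(\|V\|^2)\qquad\text{if }\|V\|\le1 .
\end{equation}
It depends only on $K$ and $V$. If $K$ is $(G,X,s)$-local, then
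\begin{equation}\label{eq_transfer_local}
 \delta_{N_s(X)}(\Phi^{\pm1}),\ \delta_{N_s(X)}(U)\le C|X|\,e^{\|V\|-s/(vb)} .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in[0,1]$ write $\Omega_y$ and $L_y$ for the objects belonging to $K+yV$. Then
$\frac{\dd}{\dd y}\Omega_y=-\int_0^{1/2}e^{-tL_y}V\Omega_y\,\dd t$. The identity
$-(1-e^{-\lambda/2})/\lambda=-f(\lambda)/2+e^{-\lambda/2}g(\lambda)$ turns this into
\begin{equation*}
 \frac{\dd}{\dd y}\Omega_y=-\tfrac12f_{K+yV}(V)\,\Omega_y+\Omega_y\,g_{K+yV}(V).
\end{equation*}
Hence $\Omega_y=\Phi_y\Omega_0U_y$, where $\Phi_y'=-\frac12f_{K+yV}(V)\Phi_y$,
$U_y'=U_y\,g_{K+yV}(V)$ and $\Phi_0=U_0=1$. The operator $g_{K+yV}(V)$ is
anti-self-adjoint, and $\|f_{K+yV}(V)\|\le\|V\|$. So $(\Phi_1,U_1)$ is a transfer with
the stated norm bound. The Dyson series and
$\|\tau_t^{K+yV}(V)-\tau_t^K(V)\|\le2|t|\|V\|^2$ give \eqref{eq_first}. Truncating the
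coefficients of the two differential equations and using \eqref{eq_filter} gives
\eqref{eq_transfer_local}.
\end{proof}

A bounded linear map $T$ on $\A$ is \emph{$K$-reversible} if $(TA,B)_K=(A,TB)_K$ for
all $A,B$ and every KMS state of $K$. Taking $B=1$ shows that a reversible channel
preserves every KMS state. If $T$ and $T'$ are reversible, then so are $T+T'$, $TT'T$
and $e^T$.

\begin{lemma}\label{lem_reversible}
\textup{(a)} If $(\Phi,U)$ is a transfer from $K$ to $K'$ and $T$ is $K'$-reversible,
then $A\mapsto\Phi^*T(U^*AU)\Phi$ is $K$-reversible.

\textup{(b)} Let $\Theta$ be finite and suppose that no non-zero term of $K$ meets
both $\Theta$ and $\Theta^c$. Let $\rho$ be the Gibbs state on $\A(\Theta)$ of the
terms inside $\Theta$. Then the \emph{replacement channel} $E=\rho\otimes\id$ is
$K$-reversible.
\end{lemma}

\begin{proof}
From $\Phi\Omega_K=\Omega_{K'}U^*$ we get $(\Phi^*A\Phi,B)_K=(A,U^*BU)_{K'}$, which
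implies (a). In (b), for positive $B\in\A(\Theta^c)$ and a KMS state $\omega$, the
functional $A\mapsto\omega(AB)$ on $\A(\Theta)$ satisfies the KMS condition. So
$\omega$ is a product of $\rho$ and a state on $\A(\Theta^c)$. The form
$(\cdot,\cdot)_K$ factorises accordingly, and the claim follows by evaluating it on
product operators.
\end{proof}

\subsection{Admissible Hamiltonians}

From now on $G$ is the set of retained edges. The constants $\kappa\ge1$ and
$a:=6d\kappa$ depend only on $d$, and $\kappa$ is fixed in
Subsection~\ref{sec_perc}. We use the scales
\begin{equation*}
 R_0:=e^{\kappa b},\qquad R_{k+1}:=R_k^{3/2}.
\end{equation*}
Note that $b\le\log R_k$ for every $k$.

\begin{definition}\label{def_admissible}
A basic Hamiltonian is \emph{admissible} for $G$ if $\|h_e\|\le e^{-ab}$ for all
$e\notin G$.
\end{definition}

Setting some terms to zero preserves admissibility.

\begin{definition}\label{def_removable}
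Let $R=R_k$, and let $\ell$ be an integer in $[\frac12R_{k+1},\frac34R_{k+1}]$. The
box $\Lambda_\ell(x)$ is \emph{$R$-removable} if, for every admissible $H$, there is
an $H$-reversible CP map $S$ such that
\begin{align}
 \|S(1)-1\|&\le R^{-3d},\label{eq_S1}\\
 \osc(SA)&\le\|A\|/100,&&A\in\A(\Lambda_{\ell-3R}(x)),\label{eq_S2}\\
 \delta_{\Lambda_{\ell+s}(x)}(S)&\le e^{-s/(4\sqrt R)},&&s\ge3R.\label{eq_S3}
\end{align}
\end{definition}

\section{Disagreement percolation and removable boxes}\label{sec_dap}

We first select a sparse set of bonds whose random deletion breaks up $G$. We then
realise this deletion for quantum systems and use it to find $R_0$-removable boxes.
In this section
\begin{equation*}
 r:=b^8,\qquad \gamma:=b^{-65d},\qquad q:=\tfrac12\gamma e^{-2b}.
\end{equation*}

\subsection{Percolation}\label{sec_perc}

Let $\BP_p$ be Bernoulli bond percolation on $\Z^d$, with threshold $p_c$, and let
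$\mathcal K$ be the cluster of the origin. We use two known results. First, there is
$\alpha>0$ such that $\BP_{p_c}(\mathcal K\not\subset\Lambda_n)\le Cn^{-\alpha}$. See
\cite[Chapter 11]{Grimmett} for $d=2$ and \cite{Feng} for $d\ge3$; the case $d\ge11$
was known earlier. Thus $\BP_{p_c}(|\mathcal K|\ge n)\le Cn^{-1/\Delta}$ for some
$\Delta>1$. Second, by \cite[Theorem 1.1]{Hut}, such a bound implies
\begin{equation}\label{eq_subcritical}
 \BP_{p_c-\varepsilon}(|\mathcal K|\ge n)\le C\exp(-c\,\varepsilon^\Delta n),
 \qquad 0<\varepsilon\le p_c,\ n\ge1 .
\end{equation}
We fix $\kappa:=6\Delta$.

Let $M\subset G$ be finite and let $X$ be its set of endpoints. The \emph{clumps} of
$M$ are the vertex sets of the components of the subgraph of $G$ induced on $N_r(X)$.
For a clump $Y$ let $M_Y$ be the set of edges of $M$ in $Y$. Clumps are disjoint and
connected in $G$, and $Y$ is the $r$-neighbourhood of the endpoints of $M_Y$. If
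$|M_Y|\le b^2$, then $|Y|\le Cb^{8d+2}$.

\begin{definition}\label{def_good}
Let $G_x$ be the restriction of $G$ to $\Lambda_{R_1}(x)$. The site $x$ is
\emph{$1$-good} if there is $M\subset G_x$ with the following properties.
\begin{itemize}
\item[(i)] Every clump $Y$ of $M$ in $G_x$ satisfies $|M_Y|\le b^2$.
\item[(ii)] If $\tilde F$ contains each edge of $M$ independently with probability
$q$, then $G_x\setminus\tilde F$ has a component with at least $R_0/4$ sites with
probability at most $1/R_0$.
\end{itemize}
For $k\ge1$, the site $x$ is \emph{$(k+1)$-good} if any two sites of
$\Lambda_{3R_{k+1}/4}(x)$ that are not $k$-good are within distance $2R_k$ of each
other.
\end{definition}

\begin{lemma}\label{lem_good}
If $G$ has law $\BP_p$ with $p\le p_c+b^{-75d}e^{-2b}$, then
$\pi_k:=\BP_p(x\text{ is not $k$-good})\le R_k^{-8d}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $M$ contain each edge of $G_x$ independently with probability
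$\zeta:=b^{-8d-1}$. If (i) fails, then $M$ contains $b^2+1$ edges which are connected
under the relation of being within distance $2r+1$. Counting such sets bounds the
probability of this event by $CR_1^d(Cr^d\zeta)^{b^2}\le CR_1^de^{-b^2}$.

Averaged over $G$, $M$ and $\tilde F$, the set $G_x\setminus\tilde F$ is Bernoulli
percolation with parameter
\begin{equation*}
 p(1-\zeta q)\le p_c+b^{-75d}e^{-2b}-\tfrac12p_c\,b^{-73d-1}e^{-2b}\le p_c-e^{-3b}.
\end{equation*}
By \eqref{eq_subcritical} and Markov's inequality, (ii) fails with probability at
most $CR_0R_1^de^{-c\sqrt{R_0}}$. This proves the case $k=1$.

Whether $x$ is $k$-good depends only on the edges in $\Lambda_{R_k}(x)$. Hence
$\pi_{k+1}\le(2R_{k+1})^{2d}\pi_k^2\le4^dR_k^{-13d}\le R_{k+1}^{-8d}$ by induction.
\end{proof}

\subsection{Cutting bonds}

The next lemma replaces the Edwards--Sokal decomposition \cite{ES}. The operators
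$\sqrt{w_F}\,\Phi_F$ form, up to a small error, a measurement whose outcome $F$ cuts
the bonds in $F$. The essential point is that the outcome $F=\emptyset$ also leads to
an equilibrium state of a local Hamiltonian, so that the measurement can be repeated
on other clumps.

\begin{lemma}\label{lem_cut}
Let $Y$ be a clump with $|M_Y|\le b^2$. Let $K$ be a Hamiltonian whose non-zero terms
meeting $Y$ are basic terms $h_x$, or basic terms $h_e$ with $e\in G$. For
$\emptyset\ne F\subset M_Y$ put $V_F:=-\sum_{e\in F}h_e$. Then there are a
self-adjoint $V_\emptyset\in\A(Y)$ and, for every $F\subset M_Y$, a number
$w_F\in(0,1]$ and a transfer $(\Phi_F,U_F)$ from $K$ to $K+V_F$, such that
\begin{equation}\label{eq_cut}
 w_F\Phi_F^*\Phi_F\ge2q^{|F|}\quad(F\ne\emptyset),\qquad
 \Big\|\sum_{F\subset M_Y}w_F\Phi_F^*\Phi_F-1\Big\|\le e^{-b^2}.
\end{equation}
Each of these transfers is composed of at most $b^2$ elementary ones, whose
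perturbations lie in $\A(Y)$ and have total norm at most $b^3$.
\end{lemma}

\begin{proof}
For $F\ne\emptyset$ take the elementary transfer and $w_F:=(\gamma e^{-b})^{|F|}$.
Lemma~\ref{lem_transfer} gives
$(2q)^{|F|}\le w_F\Phi_F^*\Phi_F\le\gamma^{|F|}$. This proves the first inequality
and shows that, with $\nu:=b^{21d}$,
\begin{equation*}
 0\le Q:=\sum_{F\ne\emptyset}w_F\Phi_F^*\Phi_F\le(1+\gamma)^{b^2}-1\le\nu^{-3}.
\end{equation*}
We set $w_\emptyset:=1$ and solve $\Phi_\emptyset^*\Phi_\emptyset\approx1-Q$ by
iteration.

Let $X$ be the set of endpoints of $M_Y$, let $X_i:=N_{ib^5}(X)$ and
$\theta:=e^{-b^3}$. Note that $X_{2b^2}\subset Y$. Let $0\le j<b^2$. Suppose that $j$
elementary transfers, each with a perturbation in $\A(X_{2j})$ of norm at most
$\nu^{-2}$, have led from $K$ to $K_j$. Let $\Psi_j$ be the first component of their
composition, and suppose that
\begin{equation*}
 D_j:=(\Psi_j^*)^{-1}(1-Q)\Psi_j^{-1}-1
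\end{equation*}
satisfies $\|D_j\|\le\nu^{-3}$. This holds for $j=0$ with $\Psi_0=1$. By
\eqref{eq_product} and \eqref{eq_transfer_local},
$\delta_{X_{2j+1}}(D_j)\le e^{Cb^3-b^4/v}\le\theta$. Define the self-adjoint operators
\begin{equation*}
 Z:=(D_j)_{X_{2j+1}},\qquad W:=-Z-u_{K_j}\big([K_j,[K_j,Z]]\big),\qquad
 V:=W_{X_{2j+2}}.
\end{equation*}
Applying \eqref{eq_inverse} to the Liouvillean shows that $f_{K_j}(W)=-Z$. The double
commutator is supported in $N_2(X_{2j+1})$ and has norm at most
$C(b^2|Y|)^2\|D_j\|\le Cb^{16d+8}\|D_j\|$. Thus \eqref{eq_filter} yields
$\|V\|\le\nu\|D_j\|\le\nu^{-2}$ and $\|V-W\|\le\theta$.

Let $(\Phi,U)$ be the elementary transfer from $K_j$ to $K_{j+1}:=K_j+V$, so that
$\Psi_{j+1}=\Phi\Psi_j$. By \eqref{eq_first},
$\Phi^*\Phi=1+D_j+O(\theta+\nu^2\|D_j\|^2)$. Since
$D_{j+1}=(\Phi^*)^{-1}(1+D_j-\Phi^*\Phi)\Phi^{-1}$, we obtain
\begin{equation*}
 \|D_{j+1}\|\le C\nu^2\|D_j\|^2+C\theta\le e^{-2}\|D_j\|+C\theta\le\nu^{-3}.
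\end{equation*}
So the iteration runs until $j=b^2$, and then $\|D_j\|\le e^{-2b^2}+C\theta$. Take
$V_\emptyset:=K_j-K$ with the composed transfer. We have $\|\Psi_j\|^2\le e$ and
$\Psi_j^*\Psi_j+Q-1=-\Psi_j^*D_j\Psi_j$, which completes the proof of \eqref{eq_cut}.
\end{proof}

For any non-zero positive functional $\sigma$, the probability distribution on
subsets of $M_Y$ proportional to $w_F\sigma(\Phi_F^*\Phi_F)$ gives mass at least
$q^{|F|}$ to each $F\ne\emptyset$, by \eqref{eq_cut}. Let $\tilde F$ be as in
Definition~\ref{def_good} and $\tilde F_Y:=\tilde F\cap M_Y$. Since
$\BP(\tilde F_Y=F)\le q^{|F|}$, we can sample $F$ from that distribution in such a
way that
\begin{equation}\label{eq_thinning}
 F=\tilde F_Y\quad\text{whenever }\tilde F_Y\ne\emptyset .
\end{equation}
On the event $\tilde F_Y=\emptyset$ one draws $F$ from the remaining mass.

\subsection{Disagreement percolation}

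\begin{proposition}\label{prop_initial}
If $x$ is $1$-good, then $\Lambda_\ell(x)$ is $R_0$-removable for every integer
$\ell\in[\frac12R_1,\frac34R_1]$.
\end{proposition}

For the proof take $x=0$, write $R:=R_0$, and fix $M$, $\ell$ and an admissible $H$.
Let
\begin{equation*}
 \Sigma:=\{y:\ell-2R\le|y|\le\ell+2R\},
\end{equation*}
and let $H_*$ arise from $H$ by deleting all $h_e$ with $e\subset\Sigma$ and
$e\notin G$. A clump is \emph{inner} if it meets
$\Lambda_{\ell-R/2}\setminus\Lambda_{\ell-R}$, and \emph{outer} if it meets
$\Lambda_{\ell+R}\setminus\Lambda_{\ell+R/2}$. There are at most $e^{Cb}$ clumps, and
their diameters are polynomial in $b$. Hence inner and outer clumps, and all edges
meeting them, lie in $\Sigma$. Inner clumps lie in $\Lambda_\ell$ and outer clumps in
its complement.

We will apply Lemma~\ref{lem_cut} successively to distinct inner or outer clumps.
Its hypothesis is preserved, because clumps are disjoint. All extra terms and
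perturbations lie in $\A(\Sigma)$. So we may use \eqref{eq_transfer_local} with
$X=\Sigma$ and with all edges of $\Z^d$. Every transfer $(\Phi,U)$ supplied by
Lemma~\ref{lem_cut}, as well as the elementary one from $H$ to $H_*$, then satisfies
\begin{align}
 \delta_{\Lambda_{\ell+2R+s}}(\Phi),\ \delta_{\Lambda_{\ell+2R+s}}(U)
 &\le e^{Cb^3-s/(vb)},&&s\ge0,\label{eq_tail}\\
 \|[\Phi,A]\|,\ \|[U,A]\|&\le e^{-\sqrt R}\|A\|,&&A\in\A(\Lambda_{\ell-3R}).
 \label{eq_commute}
\end{align}
The following coupling adapts that of van den Berg and Maes \cite{BM}. It couples
Hamiltonians instead of spin configurations.

\begin{lemma}\label{lem_coupling}
Let $K$ and $K'$ have finitely many non-zero terms. Assume that their terms meeting
$\Lambda_\ell$ are those of $H_*$ and that their extra terms are supported in
$\Sigma$. Then
\begin{equation*}
 |\rho_K(A)-\rho_{K'}(A)|\le3\|A\|/R,\qquad A\in\A(\Lambda_{\ell-3R}).
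\end{equation*}
\end{lemma}

\begin{proof}
Let $\|A\|\le1$. To \emph{process} an inner clump $Y$ in $K$, apply
Lemma~\ref{lem_cut}, draw $F$ with probability proportional to
$w_F\rho_K(\Phi_F^*\Phi_F)$, and replace $K$ by $K+V_F$. We have
$\rho_{K+V_F}(A)=\rho_K(\Phi_F^*A\Phi_F)/\rho_K(\Phi_F^*\Phi_F)$. So \eqref{eq_cut}
and \eqref{eq_commute} give
\begin{equation}\label{eq_martingale}
 \mathbb E\,\rho_{K+V_F}(A)=\rho_K(A)+O(e^{-b^2}).
\end{equation}
We process $Y$ in both Hamiltonians at the same time, revealing $\tilde F_Y$ and
imposing \eqref{eq_thinning} on both outcomes.

Start with the set $\mathcal O:=\Lambda_{\ell-R/2}^c$ and repeat the following step.
If an unprocessed inner clump meets $\mathcal O$, process it. Otherwise, if an edge of
$G\setminus\tilde F$ leaves $\mathcal O$, add its other endpoint to $\mathcal O$. Stop
with success if neither is possible, and with failure as soon as $\mathcal O$ meets
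$\Lambda_{\ell-R}$. Before failure, an edge of $M$ leaving $\mathcal O$ belongs to an
inner clump meeting $\mathcal O$. Its state has therefore been revealed when it is
needed. Failure requires a path of $G\setminus\tilde F$ across the inner annulus, so
it has probability at most $1/R$.

Consider the final Hamiltonians after a success. Every processed clump $Y$ meets
$\mathcal O$. If $\tilde F_Y=\emptyset$, then $Y$ is connected in
$G\setminus\tilde F$, so $Y\subset\mathcal O$. If $\tilde F_Y\ne\emptyset$, then
exactly the bonds in $\tilde F_Y$ were deleted from both Hamiltonians. An edge leaving
$\mathcal O$ lies in $\Sigma$, and either is not in $G$ or has been deleted in this
way. Thus neither Hamiltonian has a non-zero term meeting both $\mathcal O$ and
$\mathcal O^c$, and they agree on $\mathcal O^c\supset\Lambda_{\ell-R}$. They
therefore give $A$ the same expectation. Summing the errors in \eqref{eq_martingale},
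we find $|\rho_K(A)-\rho_{K'}(A)|\le2/R+e^{Cb-b^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_initial}]
Pass from $H$ to $H_*$ by an elementary transfer. Its perturbation has norm at most
$CR^{3d/2}e^{-ab}\le R^{-4d}$. Then apply Lemma~\ref{lem_cut} to the outer clumps
$Y_1,\dots,Y_n$ in turn, each time to the Hamiltonian produced by the earlier
outcomes. A history $\xi=(F_1,\dots,F_i)$ determines a Hamiltonian $K_\xi$, a composed
transfer $(\Phi_\xi,U_\xi)$ from $H$ to $K_\xi$, and a product $w_\xi$ of weights. Put
$\Pi_\xi:=w_\xi\Phi_\xi^*\Phi_\xi$.

For a complete history, that is $i=n$, let $\Theta_\xi$ be the set of sites connected
to $\Lambda_{\ell+R/2}$ in $G\setminus(F_1\cup\dots\cup F_n)$. Call $\xi$
\emph{separating} if $\Theta_\xi\subset\Lambda_{\ell+R}$. In this case no non-zero
term of $K_\xi$ meets both $\Theta_\xi$ and its complement. Indeed, the edges leaving
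$\Theta_\xi$ lie in $\Sigma$ and their terms have been deleted. An extra term occurs
on $Y_i$ only if $F_i=\emptyset$, and then $Y_i$ is still connected. Let $E_\xi$ be
the replacement channel of $\Theta_\xi$ if $\xi$ is separating, and the identity
otherwise. Summing over complete histories, define
\begin{equation*}
 S(A):=\sum_\xi w_\xi\,\Phi_\xi^*\,E_\xi(U_\xi^*AU_\xi)\,\Phi_\xi .
\end{equation*}
This map is CP, and it is $H$-reversible by Lemma~\ref{lem_reversible}. Summing out
$F_n,\dots,F_1$ with \eqref{eq_cut} gives
$\|S(1)-1\|\le C(R^{-4d}+ne^{-b^2})$, which proves \eqref{eq_S1}.

Let $\sigma$ be any state. Generate a random history by choosing, after the partial
history $\eta$, the next outcome $F$ with probability proportional to
$\sigma(\Pi_{(\eta,F)})$. By \eqref{eq_cut}, each complete history satisfies
$\sigma(\Pi_\xi)\le2\BP(\xi)$. By \eqref{eq_thinning}, applied to the functionals
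$\sigma(\Phi_\eta^*\,\cdot\,\Phi_\eta)$, we can arrange that
$F_i\supset\tilde F_{Y_i}$ for all $i$. A history that is not separating then requires
a path of $G\setminus\tilde F$ across the outer annulus. As $\sigma$ was arbitrary,
\begin{equation}\label{eq_nonsep}
 \Big\|\sum_{\xi\text{ not separating}}\Pi_\xi\Big\|\le 2/R .
\end{equation}

Let $A\in\A(\Lambda_{\ell-3R})$ with $\|A\|\le1$. By \eqref{eq_commute},
$\|U_\xi^*AU_\xi-A\|\le(n+1)e^{-\sqrt R}$. For separating $\xi$ the operator
$E_\xi(A)$ is a scalar. By Lemma~\ref{lem_coupling}, applied to the parts of the
$K_\xi$ inside $\Theta_\xi$, all these scalars are within $3/R$ of one number $z$. For
any set $I$ of complete histories, the CP map
$(A_\xi)\mapsto\sum_{\xi\in I}w_\xi\Phi_\xi^*A_\xi\Phi_\xi$ has norm
$\|\sum_{\xi\in I}\Pi_\xi\|$. Together with \eqref{eq_S1} and \eqref{eq_nonsep} this
gives $\|SA-z\|\le C/R$, and hence \eqref{eq_S2}.

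Finally, write $S$ as a composition of $2n+3$ CP maps between direct sums of copies
of $\A$, indexed by histories of equal length. These are the two conjugations
belonging to the first transfer, the map $\bigoplus_\xi E_\xi$, and for each clump the
two maps
\begin{equation*}
 (A_\eta)_\eta\mapsto(U_F^*A_\eta U_F)_{(\eta,F)},\qquad
 (A_{(\eta,F)})_{(\eta,F)}\mapsto\Big(\sum_Fw_F\Phi_F^*A_{(\eta,F)}\Phi_F\Big)_\eta ,
\end{equation*}
where $(\Phi_F,U_F)$ depends on $\eta$. Any product of the norms of distinct maps in
this list is at most $2$. By \eqref{eq_tail}, each map is within $e^{Cb^3-s/(vb)}$, in
completely bounded norm, of one acting only on $\Lambda_{\ell+2R+s}$ and on the
indices. Telescoping as in \eqref{eq_product} yields
$\delta_{\Lambda_{\ell+2R+s}}(S)\le e^{Cb^3-s/(vb)}$. This implies \eqref{eq_S3},
because $R\ge e^b$.
\end{proof}

\section{Decorrelation and the critical temperature}\label{sec_main}

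\subsection{Uniqueness and decay of correlations}

\begin{theorem}\label{thm_main}
For each $d\ge2$ there are constants $a$ and $b_0$ with the following property. Let
$b\ge b_0$ be an integer, and let $G$ be Bernoulli bond percolation on $\Z^d$ with
parameter
\begin{equation}\label{eq_condition}
 p\le p_c+b^{-75d}e^{-2b}.
\end{equation}
Then almost surely there is $n_0=n_0(G)$ such that every nearest-neighbour Hamiltonian
with
\begin{equation*}
 \|h_x\|\le b^2,\qquad\|h_e\|\le b\quad(e\in G),\qquad
 \|h_e\|\le e^{-ab}\quad(e\notin G)
\end{equation*}
has exactly one KMS state $\omega$ at $\beta=1$, and
\begin{equation}\label{eq_decay}
 |\omega(AB)-\omega(A)\omega(B)|\le\|A\|\,\|B\|\exp(-n^{1/11})
\end{equation}
for all $n\ge n_0$, $A\in\A(\Lambda_{\sqrt n})$ and $B\in\A(\Lambda_n^c)$.
\end{theorem}

\begin{remark}\label{rem_ising}
Consider the Ising model, with $h_e=-b\,\sigma^z_x\sigma^z_y$ for $e=\{x,y\}\in G$ and
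all other terms zero. For any real $b>0$ it almost surely has several Gibbs measures,
and hence several KMS states, if $p\tanh b>p_c$; see \cite{ACCN} and
\cite[Section 9.1]{GHM}. Since $p_c\le1/2$, this happens when $b\ge1$ and
$p\ge p_c+2e^{-2b}$. So \eqref{eq_condition} is optimal up to the polynomial factor.
The general criteria in \cite{BR,FU,KGKRE} only cover $b$ below a small constant.
\end{remark}

The proof is an induction over scales, with the usual bookkeeping of multiscale
analysis \cite{vDK}. It propagates the following property.

\begin{definition}\label{def_regular}
Let $R=R_k$. A site $x$ is \emph{$R$-regular} if, for every admissible $H$, there is
an $H$-reversible channel $T$ such that
\begin{align}
 \osc(TA)&\le e^{-R^{1/7}}\|A\|,&&A\in\A(\Lambda_{R/4}(x)),\label{eq_T1}\\
 \delta_{\Lambda_s(x)}(T)&\le e^{-s/\sqrt R},&&s\ge R.\label{eq_T2}
\end{align}
\end{definition}

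In the next three lemmas $R=R_k$, and the boxes are centred at $0$ without loss of
generality. The first lemma uses the completion of a reversible CP map to a Lindblad
generator from \cite{AC,CKG}, as is also done in \cite{RSF}.

\begin{lemma}\label{lem_channel}
If $\Lambda_\ell$ is $R$-removable and $H$ is admissible, then there is an
$H$-reversible channel $P$ with $\osc(PA)\le\|A\|/2$ for
$A\in\A(\Lambda_{\ell-3R})$, and with
$\delta_{\Lambda_{\ell+s}}(P)\le e^{-s/(10\sqrt R)}$ for $s\ge10R$.
\end{lemma}

\begin{proof}
Take $S$ from Definition~\ref{def_removable}, and let $j_0:=\lceil3R\rceil$. Taking
differences of successive truncations, we write $S(1)-1=\sum_{j\ge j_0}Z_j$ with
self-adjoint $Z_j\in\A(\Lambda_{\ell+j})$. Here $\|Z_{j_0}\|\le R^{-3d}$ and
$\|Z_j\|\le3e^{-j/(4\sqrt R)}$ for $j>j_0$. Put
\begin{equation*}
 \Gamma_j:=\tfrac12Z_j-\tfrac18\tilde f_H([H,Z_j]),\qquad\Gamma:=\sum_j\Gamma_j .
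\end{equation*}
We have $\|[H,Z_j]\|\le Cb^2(\ell+j)^d\|Z_j\|$ and $\ell\le R^{3/2}$, so
$\|\Gamma\|\le1/100$. Using \eqref{eq_filter} for $j\le s/2$ and the norm bound for
$j>s/2$, we get $\delta_{\Lambda_{\ell+s}}(\Gamma)\le e^{-s/(9\sqrt R)}$ for
$s\ge10R$.

The second summand of $\Gamma_j$ is anti-self-adjoint, so $\Gamma+\Gamma^*=S(1)-1$.
Moreover,
\begin{equation*}
 \Gamma_j\Omega_H=\tfrac12\big(1-\tanh(L_H/4)\big)Z_j\Omega_H
 =\tfrac12e^{-L_H/2}\big(1+\tanh(L_H/4)\big)Z_j\Omega_H=\Omega_H\Gamma_j^* .
\end{equation*}
Hence $(\Gamma^*A,B)_H=(A,B\Gamma)_H$ and, by symmetry,
$(A\Gamma,B)_H=(A,\Gamma^*B)_H$. It follows that
\begin{equation*}
 \cL(A):=S(A)-A-\Gamma^*A-A\Gamma
\end{equation*}
is reversible, and $\cL(1)=0$. By the Trotter formula the maps $e^{t\cL}$, $t\ge0$,
are reversible channels. Let $P:=e^{\cL}$. Since $\|\cL\|_{\cb}\le3$, the locality
bound follows from those for $S$ and $\Gamma$.

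Let $A\in\A(\Lambda_{\ell-3R})$. By \eqref{eq_S2}, $\cL A=z-A+A'$ with $z\in\C$ and
$\|A'\|\le\|A\|/10$. Therefore
$PA=e^{-1}A+\int_0^1e^{t-1}(z+e^{t\cL}A')\,\dd t$, and
$\osc(PA)\le(e^{-1}+1/10)\|A\|\le\|A\|/2$.
\end{proof}

\begin{lemma}\label{lem_nested}
Let $m:=\lceil R^{1/4}\rceil$. If there are $R$-removable boxes
$\Lambda_{\ell_1},\dots,\Lambda_{\ell_m}$ with $\ell_{i+1}\ge\ell_i+13R$, then $0$ is
$R_{k+1}$-regular.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_m$ be the channels from Lemma~\ref{lem_channel}. The channel
$T:=P_1\cdots P_mP_m\cdots P_1$ is reversible. Let $A_0\in\A(\Lambda_{R_{k+1}/4})$
with $\|A_0\|\le1$. Define $A_i:=(P_iA_{i-1}-z_i)_{\Lambda_{\ell_i+10R}}$, where $z_i$
is a scalar closest to $P_iA_{i-1}$. Inductively,
$A_{i-1}\in\A(\Lambda_{\ell_i-3R})$, $\|A_i\|\le2^{-i}$ and
$\|P_iA_{i-1}-z_i-A_i\|\le2^{1-i}e^{-\sqrt R}$. Channels do not increase $\osc$, so
\begin{equation*}
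 \osc(TA_0)\le2^{-m}+2e^{-\sqrt R}\le\exp(-R^{3/14}).
\end{equation*}
This is \eqref{eq_T1} on the scale $R_{k+1}$. For $s\ge R_{k+1}$ we have
$s-\ell_i\ge s/4$. Thus \eqref{eq_product} gives
$\delta_{\Lambda_s}(T)\le4m\,e^{-s/(40\sqrt R)}\le\exp(-s/R^{3/4})$, which is
\eqref{eq_T2}.
\end{proof}

Cutting the whole boundary of a box at once would cost a factor exponential in its
surface. We avoid this by removing one bond at a time, as in \cite{BK}, and inserting
a channel at each step.

\begin{lemma}\label{lem_boundary}
Let $\ell$ be an integer in $[\frac12R_{k+1},\frac34R_{k+1}]$. If all sites $y$ with
$|y|=\ell$ are $R$-regular, then $\Lambda_\ell$ is $R$-removable.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the edges leaving $\Lambda_\ell$, with inner endpoints $y_j$.
Then $n\le R^{2d}$. Given an admissible $H=H_0$, let $H_j:=H_{j-1}-h_{e_j}$, which is
again admissible. Let $(\Phi_j,U_j)$ be the elementary transfer from $H_{j-1}$ to
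$H_j$. Let $T_j$ be the channel of Definition~\ref{def_regular} for the site $y_j$ and
the Hamiltonian $H_{j-1}$.

We have $R^{-1}\le\Phi_j^*\Phi_j\le R$. So the normalised trace $c_j$ of
$T_j(\Phi_j^*\Phi_j)$ is at least $R^{-1}$. By \eqref{eq_transfer_local} and
\eqref{eq_T1}, $\osc(T_j(\Phi_j^*\Phi_j))\le2Re^{-R^{1/7}}$. Define
\begin{equation*}
 \mathcal C_j(A):=c_j^{-1}T_j(\Phi_j^*A\Phi_j),\qquad
 \mathcal U_j(A):=U_j^*T_j(A)U_j .
\end{equation*}
Then $\mathcal U_j$ is a channel, and $\mathcal C_j$ is CP with
$\|\mathcal C_j(1)-1\|\le4R^2e^{-R^{1/7}}$. Let $E$ be the replacement channel of
$\Lambda_\ell$ for $H_n$, and put
\begin{equation*}
 S:=\mathcal C_1\cdots\mathcal C_n\,E\,\mathcal U_n\cdots\mathcal U_1 .
\end{equation*}
If $S'$ is $H_j$-reversible, then $\mathcal C_jS'\mathcal U_j$ is
$H_{j-1}$-reversible, by Lemma~\ref{lem_reversible}(a) and the reversibility of $T_j$.
So $S$ is $H$-reversible. Also $\|S(1)-1\|\le CnR^2e^{-R^{1/7}}$, which gives
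\eqref{eq_S1}.

For $A\in\A(\Lambda_{\ell-3R})$, the bounds \eqref{eq_T2} and
\eqref{eq_transfer_local} show that $\|\mathcal U_jA-A\|\le Ce^{-\sqrt R}\|A\|$. Thus
$SA$ is within $Cne^{-\sqrt R}\|A\|$ of $E(A)S(1)$. As $E(A)$ is a scalar,
\eqref{eq_S2} follows. Finally $\Lambda_s(y_j)\subset\Lambda_{\ell+s}$, so
\eqref{eq_product} gives $\delta_{\Lambda_{\ell+s}}(S)\le R^Ce^{-s/\sqrt R}$ for
$s\ge3R$. This implies \eqref{eq_S3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We claim that every $k$-good site $x$ is $R_k$-regular. For $k\ge0$, the interval
$[\frac12R_{k+1},\frac34R_{k+1}]$ contains $\lceil R_k^{1/4}\rceil+1$ integers at
mutual distances at least $13R_k$. For $1$-good sites the claim thus follows from
Proposition~\ref{prop_initial} and Lemma~\ref{lem_nested}. Assume it for $k$, and let
$x$ be $(k+1)$-good. At most one of these integers equals $|y-x|$ for a site $y$ that
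is not $k$-good. By Lemma~\ref{lem_boundary}, the others are radii of $R_k$-removable
boxes around $x$. Lemma~\ref{lem_nested} completes the induction.

By Lemma~\ref{lem_good} and the Borel--Cantelli lemma, the origin is almost surely
$k$-good for all large $k$. Fix such a $k$, let $R:=R_k$, let $H$ be admissible, and
take $T$ from Definition~\ref{def_regular}. Let $A\in\A(\Lambda_{R/4})$ with
$\|A\|\le1$, and choose $z\in\C$ with $\|TA-z\|\le e^{-R^{1/7}}$. Every KMS state
$\omega$ satisfies $\omega\circ T=\omega$, so $|\omega(A)-z|\le e^{-R^{1/7}}$. Letting
$k\to\infty$ shows that all KMS states agree on local observables.

If $B\in\A(\Lambda_R^c)$ and $\|B\|\le1$, then
$\|T(AB)-T(A)B\|\le2e^{-\sqrt R}$ by \eqref{eq_T2}. Therefore
\begin{equation*}
 |\omega(AB)-\omega(A)\omega(B)|\le2e^{-R^{1/7}}+2e^{-\sqrt R}.
\end{equation*}
Given a large $n$, choose $k$ with $R_k\le n<R_{k+1}$. Then
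$R_k>n^{2/3}\ge4\sqrt n$, and \eqref{eq_decay} follows because $2/21>1/11$.
\end{proof}

\subsection{Asymptotics of the critical temperature}

We now restore the inverse temperature. Fix $J>0$ and $J_0\ge0$. Let $\beta_*(p)$ be
the supremum of all $\beta_0$ with the following property. For $\BP_p$-almost every
$G$, every nearest-neighbour interaction with $\|h_x\|\le J_0$, with $\|h_e\|\le J$ on
$G$ and with $h_e=0$ off $G$ has a unique KMS state at each $\beta\in(0,\beta_0]$.

\begin{theorem}\label{thm_tc}
Let $d\ge2$. If $p-p_c>0$ is sufficiently small and $t:=\log(1/(p-p_c))$, then
\begin{equation*}
 t-75d\log t-2\le2J\beta_*(p)\le t+\log2 .
\end{equation*}
In particular, $\beta_*(p)^{-1}\log(1/(p-p_c))\to2J$ as $p\downarrow p_c$.
\end{theorem}

\begin{proof}
Let $b:=\lfloor(t-75d\log t)/2\rfloor$. For large $t$ we have
$\max(b_0,J_0/J)\le b\le t$, and hence $b^{-75d}e^{-2b}\ge e^{-t}=p-p_c$. So
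Theorem~\ref{thm_main} applies to $\beta H$ for all $\beta\le b/J$ and all
interactions $H$ as above. This gives the lower bound. If $2\beta J\ge t+\log2$, then
$p\ge p_c+2e^{-2\beta J}$, and the upper bound follows from Remark~\ref{rem_ising}.
\end{proof}

\section{Concluding remarks}

Two gaps remain in comparison with classical spins. The polynomial factor in
\eqref{eq_condition} arises because the bonds that may be cut have to be sparse and
the operator $Q$ in Lemma~\ref{lem_cut} has to be small. We have not optimised its
exponent, and we do not know whether it can be replaced by a constant. The decay in
\eqref{eq_decay} is stretched exponential, while exponential decay is to be expected.
The law of $G$ was used only in Lemma~\ref{lem_good}. The conclusions of
Theorem~\ref{thm_main} therefore hold for any set of edges, random or not, for which
the origin is $k$-good for all large $k$.

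\end{document}
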